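\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\wt}{\widetilde}

\title{Synchronization of interacting urns\\ via the law of large numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Dai Pra, Louis and Minelli proved that P\'olya urns with mean field interaction synchronize almost surely. We deduce their theorem in a few lines from the strong law of large numbers for coin tossing and the convergence of the average composition, which is a bounded martingale. The argument is pathwise and needs no moment estimate. Separate short proofs recover their sharp $L^2$ rates and their normal approximation for many urns.
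\end{abstract}

\section{Introduction}

A random system with several components is said to \emph{synchronize} when the components acquire a common long-time behavior. \emph{Reinforcement}, the tendency of a component to repeat its own past, works against this. In a P\'olya urn, early draws leave a permanent trace, and the fraction of red balls has a random limit with a Beta distribution. Independent urns therefore almost surely settle on different values.

Dai Pra, Louis and Minelli \cite{DLM} studied what happens when $N$ such urns are coupled through their average:
\begin{itemize}
\item every urn starts with $a\ge1$ red balls and $b\ge1$ white balls;
\item at each step every urn receives one ball. Given the past, the new colors are independent, and the ball put in urn $i$ at time $t+1$ is red with probability $\alpha Z_t+(1-\alpha)Z_t(i)$. Here $Z_t(i)$ is the fraction of red balls in urn $i$, $Z_t$ is the average of these fractions, and $\alpha\in[0,1]$.
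\end{itemize}
Their main theorem says that, for any $\alpha>0$, all the $Z_t(i)$ converge almost surely to the same limit. They first find the order of decay of $\E[(Z_t(i)-Z_t)^2]$, then use it to show that $Z_t(i)$ is a quasi-martingale, and finally apply the convergence theorem for quasi-martingales.

We give a direct proof. The average $Z_t$ is a bounded martingale, so it has a limit $Z_\infty$. Let $L=\limsup_t Z_t(i)$. In the long run, urn $i$ receives red balls no more often than a coin of bias $\alpha Z_\infty+(1-\alpha)L$ shows heads. Hence
\[
L\le \alpha Z_\infty+(1-\alpha)L,\qquad\text{that is,}\qquad L\le Z_\infty .
\]
Since no urn exceeds the average in the limit, none can fall below it. To make this rigorous, we only have to toss the coins of all rational biases with the same uniform variables that drive the urn.

The shortest earlier proof known to us is due to Crimaldi, Dai Pra, Louis and Minelli \cite{CDLM}. It derives a conditional second moment recursion for $Z_t(i)-Z_t$, obtains convergence of the square from the Robbins--Siegmund theorem on almost supermartingales, and identifies the limit by a lemma on numerical recursions. The proof below replaces these three steps by the inequality above. It needs no recursion for $Z_t(i)-Z_t$ and no result from stochastic approximation. It does use that all draws have equal weight, as they do in \cite{DLM}, whereas \cite{CDLM} allows more general weights. For extensions to networks, based on spectral decompositions, see \cite{ACG17,ACG24}; for a genealogical approach to related urn systems, see \cite{BD}.

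Our ingredients have antecedents. The construction by uniform variables and the martingale $Z_t$ come from \cite{DLM}. Comparing urn processes by coupling goes back at least to Hill, Lane and Sudderth \cite{HLS}, and self-improving bounds on upper and lower limits were used for a different urn model by Couzini\'e and Hirsch \cite{CH}. For the $L^2$ rates we work with the difference between the \emph{numbers} of red balls in two urns, which leads to a recursion of the kind used by Sch\"utz and Trimper \cite{ST} for the elephant random walk. For the normal approximation we use the standard coupling from propagation of chaos \cite{Sz}.

Section \ref{sec:model} sets up the model. Section \ref{sec:sync} treats synchronization, and Section \ref{sec:clt} the limit of many urns. The theorems are numbered as in \cite{DLM}. The main one is Theorem \ref{th:as}, and its proof can be read immediately after Section \ref{sec:model}.

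\section{The model}\label{sec:model}

\subsection{Definition}

Let $U(t,i)$, $t,i\ge1$, be independent and uniform on $[0,1]$. Let $\F_t$ be generated by the $U(s,i)$ with $s\le t$, so that $\F_0$ is trivial. Put $m=a+b$. For $t\ge0$ and $1\le i\le N$, define recursively
\begin{equation}\label{eq:def1}
X_t(i)=a+\sum_{s=0}^{t-1}Y_s(i),\qquad
Z_t(i)=\frac{X_t(i)}{t+m},\qquad
Z_t=\frac1N\sum_{j=1}^N Z_t(j),
\end{equation}
\begin{equation}\label{eq:def2}
P_t(i)=\alpha Z_t+(1-\alpha)Z_t(i),\qquad
Y_t(i)=I_{\{U(t+1,i)\le P_t(i)\}}.
\end{equation}
Thus $X_t(i)$ counts the red balls in urn $i$. Given $\F_t$, the $Y_t(i)$ are independent Bernoulli variables with means $P_t(i)$.

\subsection{Basic properties}

\begin{itemize}
\item The average of the $P_t(i)$ over $i$ is $Z_t$. Therefore
\begin{equation}\label{eq:mart}
Z_{t+1}-Z_t=\frac{1}{N(t+m+1)}\sum_{i=1}^N\big(Y_t(i)-P_t(i)\big),
\end{equation}
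and $(Z_t)$ is a martingale with values in $[0,1]$ and mean $a/m$. A bounded martingale converges almost surely; we call the limit $Z_\infty$.
\item The law of the system is invariant under permutations of the urns.
\end{itemize}

\section{Synchronization}\label{sec:sync}

Throughout this section $0<\alpha\le1$ and $N\ge2$. (For $N=1$ we have $Z_t(1)=Z_t$.) Neither subsection depends on the other.

\subsection{$L^2$-synchronization}

We write $f\asymp g$ if $f/g$ lies between two positive constants that depend only on $\alpha$ and $m$.

\begin{theorem}\label{th:L2}
Uniformly in $t\ge2$, $N\ge2$ and $1\le i\le N$,
\[
\E\big[(Z_t(i)-Z_t)^2\big]\asymp
\begin{cases}
t^{-2\alpha} & \text{if } 0<\alpha<\frac12,\\
t^{-1}\log t & \text{if } \alpha=\frac12,\\
t^{-1} & \text{if } \frac12<\alpha\le1.
\end{cases}
\]
\end{theorem}

The lower bounds use a variant of \cite[Lemma 1]{DLM}, which also holds for $\alpha=0$.

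\begin{lemma}\label{lem:var}
For all $t\ge0$, we have $\Var(Z_t)\le\frac1{4mN}$ and $\E[Z_t(1-Z_t)]\ge\frac1{4m}$.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lem:var}]
Martingale increments are orthogonal, and a Bernoulli variable has variance at most $1/4$. So \eqref{eq:mart} and conditional independence give
\[
\Var(Z_t)\le\frac1{4N}\sum_{k>m}\frac1{k^2}\le\frac1{4mN}.
\]
Since $ab\ge m/2$, it follows that $\E[Z_t(1-Z_t)]=\frac{ab}{m^2}-\Var(Z_t)\ge\frac1{4m}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:L2}]
Let $D_t=X_t(1)-X_t(2)$. Its increment $Y_t(1)-Y_t(2)$ takes values in $\{-1,0,1\}$ and has conditional mean $(1-\alpha)D_t/(t+m)$. Expanding the square,
\begin{equation}\label{eq:rec}
\E[D_{t+1}^2]=\Big(1+\frac{2-2\alpha}{t+m}\Big)\E[D_t^2]+c_t,
\qquad c_t:=\Prob\big(Y_t(1)\ne Y_t(2)\big).
\end{equation}
As $P_t(i)\ge\alpha Z_t$ and $1-P_t(i)\ge\alpha(1-Z_t)$, Lemma \ref{lem:var} gives
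\[
1\ge c_t\ge2\alpha^2\,\E[Z_t(1-Z_t)]\ge\frac{\alpha^2}{2m}.
\]
Iterating \eqref{eq:rec} from $D_0=0$, and using $\log\big(1+\frac{2-2\alpha}{k+m}\big)=\frac{2-2\alpha}{k}+O(k^{-2})$, we get
\[
\E[D_t^2]=\sum_{s=1}^t c_{s-1}\prod_{k=s}^{t-1}\Big(1+\frac{2-2\alpha}{k+m}\Big)
\asymp\sum_{s=1}^t\Big(\frac ts\Big)^{2-2\alpha}.
\]
Finally, $\sum_i(Z_t(i)-Z_t)^2=\frac1N\sum_{i<j}(Z_t(i)-Z_t(j))^2$, so by symmetry
\[
\E\big[(Z_t(i)-Z_t)^2\big]=\frac{N-1}{2N}\,\frac{\E[D_t^2]}{(t+m)^2}
\asymp t^{-2\alpha}\sum_{s=1}^t s^{2\alpha-2}.
\]
The last sum has order $1$, $\log t$ or $t^{2\alpha-1}$ according as $\alpha<\frac12$, $\alpha=\frac12$ or $\alpha>\frac12$.
\end{proof}

\subsection{Almost sure synchronization}

We come to the main result. Besides the existence of $Z_\infty$, we use only Borel's strong law: in independent trials with success probability $p$, the frequency of successes tends to $p$ almost surely.

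\begin{theorem}\label{th:as}
Almost surely, $\lim_{t\to\infty}Z_t(i)=Z_\infty$ for every $i=1,\dots,N$.
\end{theorem}

\begin{proof}
With probability one, $Z_t\to Z_\infty$ and, simultaneously for all $i$ and all rational $q\ge0$,
\begin{equation}\label{eq:borel}
\frac1t\sum_{s=1}^t I_{\{U(s,i)\le q\}}\longrightarrow\min(q,1).
\end{equation}
Fix an outcome with these properties. The rest of the proof is deterministic.

Fix $i$, let $L=\limsup_t Z_t(i)\in[0,1]$, and take any rational
\[
q>\alpha Z_\infty+(1-\alpha)L=\limsup_t P_t(i).
\]
By \eqref{eq:def2}, $Y_t(i)\le I_{\{U(t+1,i)\le q\}}$ for all but finitely many $t$. Hence $L\le q$, by \eqref{eq:def1} and \eqref{eq:borel}. Taking the infimum over $q$ gives $L\le\alpha Z_\infty+(1-\alpha)L$. Since $\alpha>0$, this means
\[
\limsup_t Z_t(i)\le Z_\infty .
\]
This holds for every urn, so the identity $Z_t(i)=NZ_t-\sum_{j\ne i}Z_t(j)$ gives
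\[
\liminf_t Z_t(i)\ge NZ_\infty-(N-1)Z_\infty=Z_\infty .\qedhere
\]
\end{proof}

\begin{remark}
The number $q$, and the time from which $P_t(i)\le q$, depend on the whole trajectory. This is harmless, because \eqref{eq:borel} holds for all rational $q$ on a single event of probability one. We never condition on $Z_\infty$ or on $L$.
\end{remark}

\begin{remark}
The proof uses neither symmetry nor independence between simultaneous draws. It applies unchanged if the urns start with different numbers of red balls among their $m$ balls. It also applies if the vectors $(U(t,1),\dots,U(t,N))$, $t\ge1$, are independent with uniform marginals, whatever the dependence among their coordinates.
\end{remark}

\section{A central limit theorem}\label{sec:clt}

The remaining theorem of \cite{DLM} is not needed for synchronization. We include it because the same uniform variables reduce it, too, to a classical statement about independent trials. Now $\alpha\in[0,1]$ and $N\to\infty$. Put
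\[
\mu=\frac am,\qquad r_t=\frac1{t+m+1},\qquad W_t^N=\sqrt N\,(Z_t-\mu),
\]
and define $x_t^\infty$ by $x_0^\infty=0$ and
\begin{equation}\label{eq:xinf}
x_{t+1}^\infty=\big(1-2\alpha r_t+(2\alpha-1)r_t^2\big)x_t^\infty+r_t^2\mu(1-\mu).
\end{equation}

\begin{theorem}\label{th:clt}
The numbers $\sigma_t^2=r_t^2\big(\mu(1-\mu)-(1-\alpha)^2x_t^\infty\big)$ are nonnegative. As $N\to\infty$, the sequence $(W_t^N)_{t\ge0}$ converges in law, for the product topology, to the process given by
\[
W_0=0,\qquad W_{t+1}=W_t+\sigma_tB_{t+1},
\]
where $B_1,B_2,\dots$ are independent standard normal variables.
\end{theorem}

We compare the system with urns in which $Z_t$ is replaced by its mean. Set $\wt Z_0(i)=\mu$ and
\begin{gather*}
\wt P_t(i)=\alpha\mu+(1-\alpha)\wt Z_t(i),\qquad
\wt Y_t(i)=I_{\{U(t+1,i)\le\wt P_t(i)\}},\\
\wt Z_{t+1}(i)=(1-r_t)\wt Z_t(i)+r_t\wt Y_t(i).
\end{gather*}
These processes are i.i.d.\ in $i$ and do not depend on $N$.

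\begin{lemma}\label{lem:couple}
For all $t\ge0$ and $i\le N$, we have $\E|P_t(i)-\wt P_t(i)|\le\delta_N:=(4mN)^{-1/2}$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:var}, $\E|Z_t-\mu|\le\delta_N$. Suppose that $\E|Z_t(i)-\wt Z_t(i)|\le\delta_N$, as is the case for $t=0$. Then
\[
\E|Y_t(i)-\wt Y_t(i)|=\E|P_t(i)-\wt P_t(i)|\le\alpha\delta_N+(1-\alpha)\delta_N=\delta_N .
\]
Since $Z_{t+1}(i)=(1-r_t)Z_t(i)+r_tY_t(i)$, the supposition holds at time $t+1$ as well. The lemma follows by induction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:clt}]
Let $V_t(i)=Y_t(i)-P_t(i)$ and $\wt V_t(i)=\wt Y_t(i)-\wt P_t(i)$. Given $\F_t$, the differences $V_t(i)-\wt V_t(i)$ are independent and centered, with variances at most $|P_t(i)-\wt P_t(i)|$. By \eqref{eq:mart} and Lemma \ref{lem:couple},
\begin{equation}\label{eq:approx}
\E\Big[\Big(W_{t+1}^N-W_t^N-\frac{r_t}{\sqrt N}\sum_{i=1}^N\wt V_t(i)\Big)^2\Big]\le r_t^2\delta_N\longrightarrow0 .
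\end{equation}
For fixed $T$, the vectors $(r_t\wt V_t(i))_{0\le t<T}$, $i\ge1$, are i.i.d., bounded and centered. By the classical central limit theorem, the sum of the first $N$ of them, divided by $\sqrt N$, converges in law to a centered Gaussian vector with the same covariance matrix. This matrix is diagonal, because the coordinates are martingale differences. By \eqref{eq:approx}, the first $T$ increments of $W^N$ have the same limit.

It remains to compute the variances. We have
\[
\wt Z_{t+1}(i)-\mu=(1-\alpha r_t)\big(\wt Z_t(i)-\mu\big)+r_t\wt V_t(i).
\]
Hence $\E[\wt Z_t(i)]=\mu$, and $v_t:=\Var(\wt Z_t(i))$ satisfies $v_0=0$ and
\begin{gather*}
v_{t+1}=(1-\alpha r_t)^2v_t+r_t^2\,\E[\wt V_t(i)^2],\\
\E[\wt V_t(i)^2]=\E\big[\wt P_t(i)(1-\wt P_t(i))\big]=\mu(1-\mu)-(1-\alpha)^2v_t .
\end{gather*}
Together these are the recursion \eqref{eq:xinf}. So $v_t=x_t^\infty$, and $\sigma_t^2=r_t^2\,\E[\wt V_t(i)^2]\ge0$. As $W_0^N=0$, the finite-dimensional distributions of $W^N$ converge to those of $W$, which is convergence in law for the product topology.
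\end{proof}

\end{document}
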